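\documentclass[a4paper,amsmath,amssymb,pre,onecolumn]{revtex4-1}

\def\k{\mathbf{k}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\one{\mathbf{1}}
\def\er{Erd\H{o}s-R\'enyi}

\begin{document}

\title{Tricritical points of heterogeneous $k$-core percolation for arbitrary degree distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In heterogeneous $k$-core percolation each vertex has its own survival threshold, and a tricritical point separates gradual from abrupt collapse of a damaged network.
When the degree distribution has a finite third moment, the only tricritical binary mixture of thresholds is $(2,3)$, at equal proportions.
Here we assume only a finite mean degree.
We prove that a mixture $k_a<k_b$ is tricritical on some configuration model network if and only if $k_a\ge2$.
For the mixtures $(2,k)$ we give a necessary and sufficient criterion valid on every network.
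Apart from the known case, a single first order line of these mixtures can end in a tricritical point only on a scale free network.
The degree exponents which occur are exactly $3<\gamma<4$ for $k=3$ and $3<\gamma\le\gamma_k$ for $k\ge4$, where $\gamma_k$ is explicit and $\gamma_4=7/2$.
We calculate the tricritical composition and the new critical exponents.
\end{abstract}

\maketitle

\section{Introduction}

A network that loses its vertices at random may stop working gradually or all at once.
The two outcomes are both found in $k$-core percolation, where a vertex needs $k$ surviving neighbors in order to survive \cite{chalupa1979,dorogovtsev2006}.
In the heterogeneous $k$-core (HKC) the threshold varies from vertex to vertex \cite{branco1993,baxter2011}.
The composition can then change the order of the transition at a tricritical point (TCP), as it does in related facilitated spin models \cite{sellitto2010}.

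Cellai, Lawlor, Dawson and Gleeson showed that the mixture of thresholds $\k=(2,3)$ has a TCP when a fraction $r=1/2$ of the vertices has the lower threshold.
They expected this scenario, with its exponents, on all networks with finite second moment \cite{cellai2011}.
In Ref.~\cite{cellai2013} they showed that, if the third moment is finite, no other mixture $(1,k)$ or $(2,k)$ is tricritical, and concluded that a TCP needs close thresholds.
They left open the scale free networks $P(q)\sim q^{-\gamma}$ with $3<\gamma\le4$.
Later work found higher singularities by allowing more vertex types \cite{cellai2013b,chae2014}.

Heavy tails are known to change percolation exponents \cite{cohen2002,baxter2011}.
Riordan showed that at $\gamma=3$ even a $k$-core with $k\ge3$ can appear continuously \cite{riordan2008}, and Janson showed that suitable degree distributions produce several jumps \cite{janson2009}.
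Closest to the present work are studies of cooperative and synergistic epidemics on scale free networks, where the order of the transition changes when a leading non-analytic coefficient vanishes \cite{cui2017,baek2019}.
That local mechanism also operates here.
It is not sufficient, however, because a jump of finite size can pre-empt the point which it predicts.

In this paper we remove the third moment hypothesis and control the solutions globally.
We prove that every mixture with $2\le k_a<k_b$ has a TCP on some network, however distant the thresholds, and that no mixture with $k_a=1$ ever has one.
For $k_a=2$ we obtain an exact criterion on every network, which settles the range left open in Ref.~\cite{cellai2013} and disproves the expectation of Ref.~\cite{cellai2011}.
Section II sets up the model.
Section III works out examples, including a tricritical network for each mixture with $k_a\ge2$.
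Section IV states and proves the general classification, and Section V concludes.

\section{The model}

We take a configuration model with degree distribution $P(q)$ and $0<\langle q\rangle<\infty$.
A vertex is retained with probability $p$.
Its threshold is $k_a$ with probability $r\in(0,1)$, and $k_b>k_a$ otherwise.
The HKC is the largest subgraph of retained vertices in which each degree reaches the corresponding threshold.
As in Refs.~\cite{baxter2011,cellai2013}, the infinite network is described by self-consistent equations, and all our statements concern their solutions.
We write
\begin{equation}
j=k_a-1,\qquad l=k_b-1,\qquad t=\frac{r}{1-r}.
\end{equation}

Let $Q$ be the excess degree, with distribution $P_n=(n+1)P(n+1)/\langle q\rangle$ and mean $m\le\infty$.
Any distribution of $Q$ defines a network, through $P(q)\propto P_{q-1}/q$.
We call the network \emph{scale free with exponent $\gamma$} if $\Pr(Q>x)=x^{2-\gamma}L(x)$ with $L$ slowly varying.
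Let $B_Z$ be binomial with parameters $Q$ and $Z$, and put $T_i(Z)=\Pr(B_Z\ge i)$.

The probability $Z$ that an edge leads to a $(k_i-1)$-ary subtree, and the probability $X$ that it leads to an infinite one, are the largest solutions with $0\le X\le Z\le1$ of \cite{baxter2011}
\begin{align}
Z&=pF(Z), & F&=rT_j+(1-r)T_l, \label{eq:Z}\\
X&=p\,\E\big[w\,\big(1-(1-X/Z)^{B_Z}\big)\big], & w&=r\one_{B_Z\ge j}+(1-r)\one_{B_Z\ge l}. \label{eq:X}
\end{align}
Both are nondecreasing and right-continuous in $p$, and a giant HKC exists when $X>0$.
We denote by $p_c(r)$ the threshold for $X>0$, and by $X_*(r)=\lim_{p\downarrow p_c}X$ the jump there.

A point $(r_t,p_t)\in(0,1)^2$ is a \emph{TCP} if three conditions hold: $p_c(r)\to p_t$ as $r\to r_t$; the jump is zero at $r_t$ and on one side of it; and on the other side the jump is positive and tends to zero as $r\to r_t$.
The TCP is \emph{simple} if $X_*(r)$ is continuous near $r_t$, so that a single first order line ends there.
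This is the situation of Refs.~\cite{cellai2011,cellai2013}.

Let $\theta=Z\,d/dZ$.
Differentiating the binomial tail gives $\theta T_i=i\Pr(B_Z=i)$.
For $k_a\ge2$ we have $X=Z$, and the strength of the HKC is $M=p[rM_j+(1-r)M_l]$ with
\begin{equation}
M_i=\langle q\rangle\int_0^Z\Pr(B_z=i)\,dz=\frac{\langle q\rangle}{i}\Big[ZT_i(Z)-\int_0^ZT_i(z)\,dz\Big].
\end{equation}
Since $M_l\le M_j$, we have $M\asymp Z^2$ whenever $T_j/Z$ has a positive finite limit at zero.
Here $\asymp$ means that the ratio stays between positive constants.

For $m<\infty$ we define $H(Z)=\E(B_Z-1)_+=mZ-T_1(Z)$, which is $o(Z)$.
Then
\begin{equation}
\theta H=H+T_2,\qquad \theta T_i=i(T_i-T_{i+1}).
\label{eq:shell}
\end{equation}
The following polynomial will appear throughout:
\begin{equation}
c(s)=\Big(\frac sj-1\Big)\prod_{i=j+1}^{l-1}\Big(1-\frac si\Big).
\label{eq:c}
\end{equation}
It is positive on $(j,j+1)$.
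If $l\ge j+2$, it is strictly log-concave there and vanishes at both ends.
For $k_a=2$, iterating (\ref{eq:shell}) gives
\begin{equation}
T_l=c(\theta)H .
\label{eq:Tl}
\end{equation}

We now describe how a TCP is detected when $k_a\ge2$.
Put $f=F/Z$.
By (\ref{eq:Z}), $p_c=1/\sup f$, and $X_*$ is the largest point of $(0,1]$ at which the supremum is attained, or zero if there is none.
Suppose that
\begin{equation}
f(Z)=f_0(r)+(1-r)\,\frac{V(Z)-tU(Z)}{Z},
\label{eq:form}
\end{equation}
where $U>0$ and $V$ are smooth on $(0,1]$, independent of $r$, and $o(Z)$.
For $k_a=2$ and $m<\infty$ this holds with $f_0=rm$, $U=H$ and $V=T_l$.
Let $\rho=V/U$, and suppose that $t_*=\sup_{(0,1]}\rho$ is positive and finite.

For $t>t_*$ we have $f<f_0=f(0^+)$ everywhere, so the transition is continuous.
For $t<t_*$ the function $f$ exceeds $f_0$ somewhere, so there is a jump, and $\rho(X_*)>t$.
The order can therefore change only at $t_*$.
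If $t_*$ is not attained, the transition is continuous at $t_*$ as well.
Moreover the set $\{\rho>t\}$ shrinks to the origin as $t\uparrow t_*$, so $X_*\to0$.
If instead $\rho(Z_0)=t_*$, then $f(X_*)\ge f(Z_0)$ gives $U(X_*)/X_*\ge U(Z_0)/Z_0$ for $t<t_*$, and the jump stays away from zero.
Finally, $\sup f$ is convex in $r$, hence continuous.
Thus
\begin{equation}
\text{there is a TCP}\iff t_*\text{ is not attained and }f_0(r_t)>1,
\qquad r_t=\frac{t_*}{1+t_*},\quad p_t=\frac1{f_0(r_t)}.
\label{eq:test}
\end{equation}

Near a TCP, on the first order side, the condition $f'(X_*)=0$ reads
\begin{equation}
\sigma(X_*)=t,\qquad \sigma=\frac{(V/Z)'}{(U/Z)'}=\frac{(\theta-1)V}{(\theta-1)U}.
\label{eq:sigma}
\end{equation}
In the examples we will find a number $t_*>0$ for which $\Psi=V-t_*U$ satisfies
\begin{equation}
\Psi<0\ \text{on }(0,1],\qquad
\frac{\theta^iU}{U}\to\alpha^i,\quad \frac{\theta^i\Psi}{\Psi}\to\nu^i\quad(Z\to0,\ i=1,2),\qquad 1<\alpha<\nu .
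\label{eq:regular}
\end{equation}
Then $\Psi/U\to0$, so $t_*$ is the supremum of $\rho$ and is not attained.
Also $t_*-\sigma=-(\theta-1)\Psi/(\theta-1)U$ is positive near zero and $\theta\ln(t_*-\sigma)\to\nu-\alpha>0$.
Hence (\ref{eq:sigma}) has a unique small solution, continuous in $t$, and there is a simple TCP provided $f_0(r_t)>1$.

If in addition $U\asymp Z^\alpha$, $-\Psi\asymp Z^\nu$ and $M\asymp Z^2$, the exponents follow.
We have $p-p_c\asymp f_0-f(Z)$, which is of order $Z^{\alpha-1}$ for $r>r_t$ and $Z^{\nu-1}$ at $r_t$.
For $r<r_t$ we have $r_t-r\asymp X_*^{\nu-\alpha}$.
Writing $M\asymp(p-p_c)^{\beta}$ on the critical line, $M\asymp(p-p_t)^{\beta_t}$ at the TCP, and $M\asymp(r_t-r)^{\beta_u}$ for the jump, we obtain
\begin{equation}
\beta=\frac2{\alpha-1},\qquad \beta_t=\frac2{\nu-1},\qquad \beta_u=\frac2{\nu-\alpha}.
\label{eq:exponents}
\end{equation}

\section{Illustrative examples}

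\subsection{The case $k_a=2$, $k_b=3$}
\label{sec:23}

We call a distribution $P(q)=Cq^{-\gamma}[1+O(1/q)]$ a \emph{pure power law}.
Let $3<\gamma<4$ and $\alpha=\gamma-2$.
For $n\ge2$ we can write
\begin{equation}
P_n=A\omega_n+\epsilon_n,\qquad \omega_n=\frac{\Gamma(n-\alpha)}{n!},\qquad A=\frac{C}{\langle q\rangle},\qquad \epsilon_n=O(n^{-\alpha-2}).
\end{equation}
We have $H=\sum_{n\ge2}P_nH_n$ with $H_n=(1-Z)^n-1+nZ$.
The binomial series $\sum_{n\ge0}\omega_ny^n=\Gamma(-\alpha)(1-y)^\alpha$ gives $\sum_{n\ge2}\omega_nH_n=\Gamma(-\alpha)Z^\alpha$.

The remainder $R=\sum\epsilon_nH_n$ has $R(0)=R'(0)=0$.
Since $\sum n^2|\epsilon_n|<\infty$, dominated convergence gives $R''\to\mu=\sum n(n-1)\epsilon_n$ and $Z^{i-2}R^{(i)}\to0$ for $i\ge3$.
Therefore, for every $i\ge0$,
\begin{equation}
\theta^iH=A\,\Gamma(-\alpha)\,\alpha^iZ^\alpha+2^{i-1}\mu Z^2+o(Z^2).
\label{eq:expansion}
\end{equation}

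For $\k=(2,3)$ we have $\rho=T_2/H=\theta H/H-1\to\alpha-1$.
A supremum that is not attained must equal this limit, so the only possible tricritical composition is
\begin{equation}
r_t=\frac{\gamma-3}{\gamma-2}.
\label{eq:rt23}
\end{equation}
Whether the TCP is present depends on the sign of
\begin{equation}
\Psi=(\theta-\alpha)H=\tfrac12(2-\alpha)\mu Z^2+o(Z^2).
\end{equation}
To determine it on the whole interval we use $\theta H_n=n(H_n-H_{n-1})$ and sum by parts.
The boundary term is $O(NP_NH_N)=O(N^{1-\alpha})$ and vanishes, so
\begin{equation}
\Psi=-\sum_{n\ge2}\big[(n+1)P_{n+1}-(n-\alpha)P_n\big]H_n .
\end{equation}
Each $H_n$ is positive and of order $Z^2$.
Hence $\Psi<0$ and $\mu<0$ whenever
\begin{equation}
(q+1)P(q+1)\ge(q+1-\gamma)P(q)\qquad\text{for all }q\ge3,
\label{eq:monotone}
\end{equation}
with at least one strict inequality.
Then (\ref{eq:regular}) holds with $\nu=2$.
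If $r_tm>1$, there is a simple TCP at (\ref{eq:rt23}), with
\begin{equation}
\beta=\frac2{\gamma-3},\qquad\beta_t=2,\qquad\beta_u=\frac2{4-\gamma}.
\label{eq:exp23}
\end{equation}
On \er\ graphs the values are $2$, $1$ and $2$ \cite{cellai2011}.

Condition (\ref{eq:monotone}) holds for the two usual models.
For $P(q)\propto q^{-\gamma}$, $q\ge q_0$, it follows from Bernoulli's inequality, and $r_tm>1$ once $q_0$ is large enough.
For the Chung-Lu degree distribution \cite{chung2002} with weight density proportional to $y^{-\gamma}$ on $y>\lambda$, we have $P(q)\propto\Gamma(q+1-\gamma,\lambda)/q!$.
The condition then follows from $\Gamma(a+1,\lambda)>a\Gamma(a,\lambda)$.
In this model $m=\lambda(\gamma-2)/(\gamma-3)$, so the TCP exists for $\lambda>1$ and $p_t=1/\lambda$.

If $\mu>0$, on the other hand, $\rho$ exceeds its limit at zero.
Its supremum is then attained and there is no TCP.
Now $\mu$ is linear in the distribution of $Q$, and a Poisson component contributes a positive amount to it.
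So the TCP of an \er\ graph is destroyed by every sufficiently small admixture of a pure power law with $3<\gamma<4$, although the second moment stays finite.

\subsection{The case $2\le k_a<k_b$}
\label{sec:construction}

We now construct a network with a simple TCP for an arbitrary pair of thresholds with $j\ge1$.
Let $t_*$ be any value taken by $c$ on $(j,j+1)$.
If $l=j+1$, the equation $c(s)=t_*$ has one root $\alpha_1$ in this interval, and we put $d=1$.
Otherwise it has two roots $\alpha_1\le\alpha_2$, counted with multiplicity, and we put $d=2$.

We take $Q$ to be Poisson with random mean $\lambda WY$, where $\lambda>0$ and $Y=Y_1\cdots Y_d$.
The factors are independent, with $\Pr(Y_i>y)=y^{-\alpha_i}$ for $y\ge1$.
The variable $W$ has an atom $1/j$ at $1$ and density $(1-1/j)y^{-2}$ on $y>1$.
Thus $W=1$ for $k_a=2$, while for $k_a\ge3$ the factor $W$ gives the network the exponent $\gamma=3$.
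Note that $\E Y<\infty$, and that $B_Z$ is Poisson with mean $\lambda ZWY$.

Let $N$ be Poisson with mean $x$, and $g_i(x)=\Pr(N\ge i)$.
For $i\ge2$, integration by parts gives
\begin{equation}
x\int_x^\infty g_i(y)\,y^{-2}dy=g_i(x)+\frac{x[1-g_{i-1}(x)]}{i-1}.
\end{equation}
Using also $xg_{i-1}=\E[N\one_{N\ge i}]$, we find
\begin{equation}
\E\,g_j(xW)=\frac xj-u(x),\qquad \E\,g_l(xW)=\kappa x+v(x),\qquad \kappa=\frac{j-1}{j(l-1)},
\end{equation}
where
\begin{equation}
u=\frac{\E(N-j)_+}{j}=\frac{xg_j}{j}-g_{j+1},\qquad
v=\E\big[(1-\kappa N)\one_{N\ge l}\big]=g_l-\kappa xg_{l-1}.
\end{equation}
For $j=1$ these identities are immediate.
Both $u$ and $v$ are $O(x^{j+1})$ at zero and $O(x)$ at infinity.
Hence $f$ has the form (\ref{eq:form}), with
\begin{equation}
f_0=\lambda\,\E Y\,\big[r/j+(1-r)\kappa\big],\qquad U(Z)=\E\,u(\lambda ZY),\qquad V(Z)=\E\,v(\lambda ZY).
\end{equation}

Write $\hat g(s)=\int_0^\infty g(x)x^{-s-1}dx$.
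From $\hat g_i(s)=\Gamma(i-s)/[s\Gamma(i)]$ we obtain, for $1<s<j+1$,
\begin{equation}
\hat u(s)=\frac{\Gamma(j+1-s)}{j!\,s(s-1)},\qquad \hat v(s)=c(s)\,\hat u(s).
\label{eq:mellin}
\end{equation}
So the transform of $\psi=v-t_*u$ vanishes at $\alpha_1,\dots,\alpha_d$, with multiplicity.

We claim that $\Psi(Z)=\E\,\psi(\lambda ZY)$ is negative.
The proof is a variation diminishing argument of the classical kind \cite{polya}.
We have $e^x\psi(x)=\sum_n\chi(n)x^n/n!$, where
\begin{equation}
\chi(n)=(1-\kappa n)\one_{n\ge l}-t_*(n-j)_+/j .
\end{equation}
This sequence is zero for $n\le j$, negative for $j<n<l$, and strictly decreasing for $n\ge l$.
It therefore changes sign at most $d$ times.
By Descartes' rule of signs for power series \cite{polya}, $\psi$ has at most $d$ positive zeros.
Also $\psi<0$ for large $x$.

Averaging over a factor $Y_i$ applies the operator $\A_{\alpha_i}$, where
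\begin{equation}
(\A_\alpha g)(x)=\alpha x^\alpha\int_x^\infty g(y)\,y^{-\alpha-1}dy .
\end{equation}
Let $g$ be entire, $O(x^{j+1})$ at zero, $O(x)$ at infinity and negative for large $x$, and suppose $\hat g(\alpha)=0$.
Then
\begin{equation}
\A_\alpha g=-\alpha x^\alpha\int_0^xg(y)\,y^{-\alpha-1}dy ,
\end{equation}
so $\A_\alpha$ multiplies the coefficient of $x^n$ by $\alpha/(\alpha-n)$.
From the two expressions, $\A_\alpha g$ has the same four properties as $g$.
The function $x^{-\alpha}\A_\alpha g$ vanishes at zero and at infinity, and its derivative is $-\alpha x^{-\alpha-1}g$.
By Rolle's theorem, $\A_\alpha g$ has fewer positive zeros than $g$.
Finally, $(\alpha-x\,d/dx)\A_\alpha g=\alpha g$ shows that the transform of $\A_\alpha g$ is $\alpha\hat g(s)/(\alpha-s)$.

Starting from $\psi$, we can therefore apply this step $d$ times, also when $\alpha_1=\alpha_2$.
The result has no positive zero and is negative for large $x$, which proves $\Psi<0$.

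It remains to check the limits in (\ref{eq:regular}).
The coefficient $\chi(j+1)$ equals $(1/j-t_*)/j>0$ for $d=1$ and $-t_*/j$ for $d=2$.
So $\Psi$ is analytic with a zero of order $\nu=j+1$ at the origin.

The density of $Y$ on $y>1$ is $\alpha_1y^{-\alpha_1-1}$ for $d=1$.
For $d=2$ it is $\alpha_1\alpha_2(y^{-\alpha_1-1}-y^{-\alpha_2-1})/(\alpha_2-\alpha_1)$, understood as a limit when the roots coincide.
In the integral defining $U$ we write $\int_1^\infty=\int_0^\infty-\int_0^1$.
The second piece is an entire function of $x=\lambda Z$, of order $O(x^{j+1})$.
The first piece is
\begin{equation}
\alpha_1\hat u(\alpha_1)x^{\alpha_1}\quad(d=1),\qquad
\alpha_1\alpha_2\,\frac{\hat u(\alpha_1)x^{\alpha_1}-\hat u(\alpha_2)x^{\alpha_2}}{\alpha_2-\alpha_1}\quad(d=2).
\label{eq:Uleading}
\end{equation}
The leading term is a positive multiple of $x^{\alpha_1}$, or of $x^{\alpha_1}\ln(1/x)$ for a double root.
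Thus (\ref{eq:regular}) holds with $\alpha=\alpha_1$.

For large $\lambda$ we have $f_0(r_t)>1$, and the network has a simple TCP at $r_t=t_*/(1+t_*)$.
Unless the root is double, the exponents are those of (\ref{eq:exponents}) with $\alpha=\alpha_1$ and $\nu=k_a$.

\subsection{Summary}

Table \ref{tab:examples} lists three instances of the construction.
They can be checked in closed form.
Indeed (\ref{eq:mellin}) means $v=c(x\,d/dx)u$, and $\A_\alpha$ inverts $1-\alpha^{-1}x\,d/dx$.
So $\Psi$ is a multiple of $u(\lambda Z)$ whenever $k_b\le k_a+2$.

The first row is the Chung-Lu case above.
The second shows that the thresholds need not be consecutive.
The third shows that a TCP can occur when both thresholds exceed $2$ and $\gamma=3$, a possibility dismissed in Ref.~\cite{cellai2013}.

\begin{table}[htb]
\begin{tabular}{ccccccc}
\hline\hline
$\k$ & $\alpha_1$ & $\alpha_2$ & $\gamma$ & $r_t$ & $p_t$ & $F$ at $r=r_t$\\
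\hline
$(2,3)$ & $\alpha$ & -- & $\alpha+2$ & $1-1/\alpha$ & $1/\lambda$ & $1-e^{-\lambda Z}$\\
$(2,4)$ & $4/3$ & $5/3$ & $10/3$ & $1/10$ & $1/\lambda$ & $1-e^{-\lambda Z}$\\
$(3,4)$ & $5/2$ & -- & $3$ & $1/5$ & $2/\lambda$ & $1-(1+\lambda Z/2)e^{-\lambda Z}$\\
\hline\hline
\end{tabular}
\caption{Exact tricritical points of the networks of Sec.~\ref{sec:construction}.}
\label{tab:examples}
\end{table}

\section{A criterion for a tricritical point}

We now turn to arbitrary networks.
For $k\ge4$, let $\gamma_k-2$ be the point of $(1,2)$ at which the polynomial $c$ of the mixture $(2,k)$ is largest.
Equivalently, $\gamma_k$ is the solution in $(3,4)$ of $\sum_{i=3}^{k}(\gamma_k-i)^{-1}=0$.
For instance $\gamma_4=7/2$, $\gamma_5=4-1/\sqrt3$ and $\gamma_6=(9-\sqrt5)/2$.
The classification is as follows.

\begin{enumerate}
\item[(A)] A mixture $k_a<k_b$ has a TCP on some network if and only if $k_a\ge2$.
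For $k_a\ge3$ the network must satisfy $0<\limsup_{x\to\infty}x\Pr(Q>x)<\infty$.

\item[(B)] The mixture $(2,k)$ has a TCP if and only if $m<\infty$, the supremum
\begin{equation}
t_*=\sup_{0<Z\le1}\frac{\Pr(B_Z\ge k-1)}{\E(B_Z-1)_+}
\label{eq:criterion}
\end{equation}
is not attained, and $t_*(m-1)>1$.
The TCP is then unique, with $r_t=t_*/(1+t_*)$ and $p_t=1/(r_tm)$.

\item[(C)] Suppose that $(2,k)$ has a simple TCP.
Then either $k=3$ and $r_t=1/2$, or the network is scale free with
\begin{equation}
3<\gamma<4\ \ (k=3),\qquad 3<\gamma\le\gamma_k\ \ (k\ge4),
\label{eq:range}
\end{equation}
and
\begin{equation}
\frac{r_t}{1-r_t}=c(\gamma-2)=\frac{(\gamma-3)(4-\gamma)(5-\gamma)\cdots(k-\gamma)}{(k-2)!}.
\label{eq:rt}
\end{equation}
For $k=3$ the numerator is just $\gamma-3$.
Every $\gamma$ in (\ref{eq:range}) occurs.

\item[(D)] On a pure power law, no mixture $(2,k)$ with $k\ge4$ has a TCP.
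\end{enumerate}

In particular, the compositions at which a simple TCP can occur fill exactly $(0,1/2]$ for $k=3$ and $(0,1/9]$ for $k=4$.
We treat the three ranges of $k_a$ in turn.

\subsection{The case $k_a=2$, $k_b=k\ge3$}

If $m=\infty$, then $f\ge rT_1/Z\to\infty$ as $Z\to0$.
So $p_c=0$ for every $r>0$ and there is no TCP.
Let $m<\infty$.
If $T_l$ vanishes identically, then $f=rT_1/Z$ is nonincreasing and there is no TCP either.
Otherwise $0<\rho=T_l/H\le1$, and (\ref{eq:test}) applies.
Since $r_tm>1$ is equivalent to $t_*(m-1)>1$, this proves (B).

\emph{Behavior at the origin.}
For $i\ge2$ we have $0\le T_i\le H$.
By (\ref{eq:shell}), then, $H\le\theta H\le2H$ and $|\theta^iH|\le C_iH$ for some constants $C_i$.
Given any sequence $Z_n\to0$, consider
\begin{equation}
h_n(\tau)=H(Z_ne^\tau)/H(Z_n).
\label{eq:rescale}
\end{equation}
By the Arzel\`a-Ascoli theorem, a subsequence converges with all its derivatives, locally uniformly on $\mathbb R$.
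The limit $h$ is positive and satisfies $h(0)=1$ and $h\le h'\le2h$.

Recall that $H$ is regularly varying with index $\alpha$ if $H(xZ)/H(Z)\to x^\alpha$ as $Z\to0$.
In that case the only limit is $h=e^{\alpha\tau}$, and (\ref{eq:Tl}) gives
\begin{equation}
\rho(0^+)=c(\alpha).
\label{eq:abelian}
\end{equation}

The link with the degree distribution is the theorem of Bingham and Doney (Theorem 8.1.6 of Ref.~\cite{bgt}).
For $1<\alpha<2$, it states that $\E e^{-yQ}-1+my$ is regularly varying with index $\alpha$ as $y\to0$ if and only if $\Pr(Q>x)$ is regularly varying with index $-\alpha$.
The index is $2$ if and only if $\E[Q^2\one_{Q\le x}]$ is slowly varying.

With $Z=1-e^{-y}$, the function $H$ differs from this transform by $O(y^2)$.
So $H$ has index $\alpha\in(1,2)$ exactly when the network is scale free with $\gamma=\alpha+2$.
It has index $2$ when $\E Q^2<\infty$, by direct expansion.
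It also has index $2$ when $\gamma=4$ and $\E Q^2=\infty$, because the truncated second moment is then slowly varying and the $O(y^2)$ term is negligible.

For index $2$, equation (\ref{eq:abelian}) gives $\rho(0^+)=0$ if $k\ge4$, so the supremum is attained.
If $k=3$ it gives $\rho(0^+)=1$, and $T_2<H$ everywhere as soon as $m>2$.
Hence a TCP exists exactly when $k=3$ and $m>2$, and it lies at $r_t=1/2$.
This recovers the result of Ref.~\cite{cellai2013} and extends it to $\gamma=4$.
For $3<\gamma<4$, any TCP has $t_*=\rho(0^+)=c(\gamma-2)$, which is (\ref{eq:rt}).

\emph{A global obstruction.}
Suppose that $k\ge4$ and that there is a TCP.
Let $s\in(1,2)$ be a root of $c(s)=t_*$.
Put $b_i=\prod_{n=i}^{l-1}(1-s/n)$ for $2\le i\le l$, so that $b_i>0$, $b_l=1$ and $t_*=(s-1)b_2$.
Define
\begin{equation}
K_s=b_2H-\sum_{i=2}^{l-1}\frac{b_{i+1}}{i}\,T_i .
\end{equation}
By (\ref{eq:shell}),
\begin{equation}
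(\theta-s)H=T_2-(s-1)H,\qquad (\theta-s)\frac{b_{i+1}T_i}{i}=b_iT_i-b_{i+1}T_{i+1}.
\end{equation}
The sum telescopes, and we get
\begin{equation}
(\theta-s)K_s=T_l-t_*H<0 .
\label{eq:K}
\end{equation}
Thus $Z^{-s}K_s$ is decreasing.

At $Z=1$ we use $H(1)\ge m-1$, $T_i\le1$ and $b_{i+1}/i=(b_{i+1}-b_i)/s$.
Together with $t_*(m-1)>1$, these give
\begin{equation}
K_s(1)\ge\frac{t_*(m-1)}{s-1}-\frac{1-b_2}{s}>\frac1{s-1}-\frac1s>0 .
\end{equation}
Consequently
\begin{equation}
b_2H(Z)\ge K_s(Z)\ge K_s(1)\,Z^s,\qquad 0<Z\le1 .
\label{eq:obstruction}
\end{equation}

Let the network be scale free with $\alpha=\gamma-2\in(1,2)$, so that $\alpha$ is a root of $c=t_*$.
Since $H=Z^{\alpha+o(1)}$, inequality (\ref{eq:obstruction}) forces $\alpha\le s$ for both roots $s$.
So $\alpha$ is the smaller root, that is, $\gamma\le\gamma_k$.

For a pure power law with $3<\gamma<4$, let $s$ be the other root, with $s=\alpha$ if the root is double.
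Each $T_i$ is a polynomial in $\theta$ applied to $H$, so $K_s=D(\theta)H$.
The computation leading to (\ref{eq:K}) shows that $D(y)=[c(y)-t_*]/(y-s)$.
Hence $D(\alpha)=0$, and (\ref{eq:expansion}) gives $K_s=O(Z^2)$.
This contradicts (\ref{eq:obstruction}), because $s<2$.
Pure power laws with $\gamma\le3$ have $m=\infty$, and those with $\gamma\ge4$ were excluded above.
This proves (D).
The networks of Sec.~\ref{sec:construction} avoid the contradiction through the second term in (\ref{eq:Uleading}).

\emph{A simple TCP forces regular variation.}
We now make no assumption on the tail.
The statement to be proved is of Mercerian type, in the spirit of the Drasin-Shea theorem (Chapter 5 of Ref.~\cite{bgt}), and we prove it directly.

At a simple TCP, $X_*$ is positive and continuous for $t$ slightly below $t_*$, and tends to zero.
It therefore takes all small positive values, and (\ref{eq:sigma}) shows that $\sigma(Z)\to t_*$ as $Z\to0$.
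Since $(H/Z)'=T_2/Z^2>0$, l'H\^opital's rule gives $\rho(Z)\to t_*>0$.

Put $\eta=\theta H/H$.
It suffices to show that $\eta$ converges, since $H$ is then regularly varying with index $\eta(0^+)$.
For $k=3$ this is immediate from $\eta=1+\rho$.

Let $k\ge4$.
By (\ref{eq:Tl}), every limit $h$ of (\ref{eq:rescale}) solves $c(d/d\tau)h=t_*h$.
So $h$ is an exponential polynomial whose exponents are roots of $c=t_*$.
Consider the exponents present in $h$ that have the largest real part.
This real part lies in $[1,2]$, because $e^\tau\le h\le e^{2\tau}$ for $\tau\ge0$.
One of these exponents is real.
Otherwise the dominant part of $h$ as $\tau\to+\infty$ would be a positive function times a nonzero trigonometric sum of mean zero, and $h$ would take negative values.
The same argument for $\tau\to-\infty$ applies to the smallest real part.

It follows that $c=t_*$ has real roots $\alpha_1\le\alpha_2$ in $(1,2)$, and that all exponents of $h$ have real part in $[\alpha_1,\alpha_2]$.
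Since $c$ has only real zeros, a non-real $s$ in this strip satisfies $|c(s)|>c(\mathrm{Re}\,s)\ge t_*$ and is not a root.
By positivity, then,
\begin{equation}
h=a_1e^{\alpha_1\tau}+a_2e^{\alpha_2\tau},\qquad a_1,a_2\ge0 .
\end{equation}
For a double root, positivity on all of $\mathbb R$ excludes a term $\tau e^{\alpha_1\tau}$.

The function $g=h'/h$ therefore takes values in $[\alpha_1,\alpha_2]$ and satisfies $g'=(g-\alpha_1)(\alpha_2-g)$.
This holds for every limit $h$.
Hence, as $Z\to0$, all limit points of $\eta$ lie in $[\alpha_1,\alpha_2]$, and
\begin{equation}
\theta\eta-(\eta-\alpha_1)(\alpha_2-\eta)\to0 .
\end{equation}
For any fixed level in $(\alpha_1,\alpha_2)$, the function $\eta$ thus has positive derivative at every sufficiently small $Z$ where it equals that level.
So it crosses the level at most once near the origin, and $\eta$ converges.

We conclude that $H$ is regularly varying with some index $\alpha\in[1,2]$, and that $c(\alpha)=t_*>0$ by (\ref{eq:abelian}).
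Either $\alpha=2$, which requires $k=3$ and gives $r_t=1/2$, or $1<\alpha<2$.
In the second case the network is scale free, and (\ref{eq:range}) and (\ref{eq:rt}) follow from the two previous steps.

Conversely, let $\gamma$ satisfy (\ref{eq:range}), and take $t_*=c(\gamma-2)$ in Sec.~\ref{sec:construction}.
Then $\alpha_1=\gamma-2$.
By (\ref{eq:Uleading}), $H=U$ has index $\alpha_1$, so the network has exponent $\gamma$.
This completes the proof of (C).

\subsection{The case $k_a\ge3$, $k_b>k_a$}

Existence was shown in Sec.~\ref{sec:construction}.
For the necessary condition in (A), note first that $p_c>0$ requires $f$ to be bounded.
We have
\begin{equation}
F(Z)\ge T_l(Z)\ge\Pr(Q\ge1/Z)\,\Pr\big(\mathrm{Bin}(\lceil1/Z\rceil,Z)\ge l\big),
\end{equation}
and the last factor has a positive limit as $Z\to0$.
So $x\Pr(Q>x)$ is bounded.

If $x\Pr(Q>x)$ tends to zero, then
\begin{equation}
F(Z)\le T_2(Z)\le\Pr(Q>1/Z)+Z^2\,\E[Q^2\one_{Q\le1/Z}]=o(Z).
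\end{equation}
In that case $f(0^+)=0$, the supremum of $f$ is attained, and the transition is never continuous.
Among scale free networks only the marginal exponent $\gamma=3$ remains.

\subsection{The case $k_a=1$, $k_b=k\ge2$}

Here $F=r+(1-r)T_l$ and $Z\ge pr>0$.
We use the comparison of slopes made in Ref.~\cite{cellai2013}, and turn it into a lower bound on the jump that needs no third moment.
Let $G(X)$ be the right hand side of (\ref{eq:X}).
It is concave and vanishes at zero, where its slope is
\begin{equation}
\Lambda=p\Big[rm+(1-r)\,\frac{\E[B_Z\one_{B_Z\ge l}]}{Z}\Big]\le pm .
\end{equation}
If $m=\infty$, then $p_c=0$.
If $m\le1$, there is no giant HKC for $p<1$.
So let $1<m<\infty$.
Then $G$ is strictly concave, and $X>0$ exactly when $\Lambda>1$.

Suppose that $0<p_c<1$ and $X_*>0$.
By right-continuity, $X_*$ solves (\ref{eq:X}) at $p_c$, so $\Lambda>1$ there.
Since $\Lambda\le1$ for $p<p_c$, the function $Z(p)$ must jump at $p_c$, from some value $Z_-$ to $Z_c\le p_c<1$.
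As $Z(p)$ is the largest solution of (\ref{eq:Z}), we have $p_cF(Z)\le Z$ for all $Z>Z_-$, with equality at $Z_c$.
Hence $p_cF'(Z_c)=1$.
On the other hand,
\begin{equation}
ZF'(Z)=(1-r)\,l\Pr(B_Z=l)\le(1-r)\,\E[B_Z\one_{B_Z\ge l}],
\end{equation}
so that $\Lambda\ge1+p_crm$ at the transition.

Realize $B_X$ by keeping each of the $B_Z$ successes with probability $X/Z$.
Since $w\le1$,
\begin{equation}
G(X)=p\,\E[w\one_{B_X\ge1}]=\Lambda X-p\,\E[w(B_X-1)_+]\ge\Lambda X-pH(X).
\end{equation}
Setting $G(X_*)=X_*$, we obtain
\begin{equation}
\frac{H(X_*)}{X_*}\ge rm .
\end{equation}
Because $H(X)=o(X)$, a nonzero jump is bounded away from zero in a neighborhood of any $r>0$.
No TCP can occur, and the proof of (A) is complete.

\section{Conclusions}

We have determined which binary mixtures of the heterogeneous $k$-core can be tricritical on a configuration model network.
They are exactly those in which both thresholds are at least $2$.
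The special role of the mixture $(2,3)$ at $r=1/2$ is a property of light tails.
With hubs, the two vertex types contribute at the same order near $Z=0$, whatever the difference between their thresholds.

For the mixtures $(2,k)$, criterion (\ref{eq:criterion}) decides the question on every network.
On the usual scale free models with $3<\gamma<4$ and large enough degrees, the TCP of $(2,3)$ moves to $r_t=(\gamma-3)/(\gamma-2)$ and has the exponents (\ref{eq:exp23}).
On other networks with the same tail it disappears.
For $k\ge4$ a TCP is possible up to the sharp exponent $\gamma_k$, but it requires a correction to the pure power law.
The tail therefore fixes where a TCP can be, while the whole degree distribution decides whether it is there.

Two questions are not settled here.
For $k_a\ge3$ we have proved existence and a necessary condition on the tail, but we have not described all the tricritical networks with $\gamma=3$.
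For $k_a=2$, tricritical points that are not simple are covered by (B), but not by the converse in (C).

\begin{thebibliography}{99}
\bibitem{chalupa1979} J. Chalupa, P. L. Leath, and G. R. Reich, J. Phys. C \textbf{12}, L31 (1979).
\bibitem{dorogovtsev2006} S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. Lett. \textbf{96}, 040601 (2006).
\bibitem{branco1993} N. S. Branco, J. Stat. Phys. \textbf{70}, 1035 (1993).
\bibitem{baxter2011} G. J. Baxter, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. E \textbf{83}, 051134 (2011).
\bibitem{sellitto2010} M. Sellitto, D. De Martino, F. Caccioli, and J. J. Arenzon, Phys. Rev. Lett. \textbf{105}, 265704 (2010).
\bibitem{cellai2011} D. Cellai, A. Lawlor, K. A. Dawson, and J. P. Gleeson, Phys. Rev. Lett. \textbf{107}, 175703 (2011); arXiv:1106.1565.
\bibitem{cellai2013} D. Cellai, A. Lawlor, K. A. Dawson, and J. P. Gleeson, Phys. Rev. E \textbf{87}, 022134 (2013); arXiv:1209.2928.
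\bibitem{cellai2013b} D. Cellai and J. P. Gleeson, \emph{Singularities in ternary mixtures of $k$-core percolation}, arXiv:1301.4556.
\bibitem{chae2014} H. Chae, S.-H. Yook, and Y. Kim, Phys. Rev. E \textbf{89}, 052134 (2014).
\bibitem{cohen2002} R. Cohen, D. ben-Avraham, and S. Havlin, Phys. Rev. E \textbf{66}, 036113 (2002).
\bibitem{riordan2008} O. Riordan, Combin. Probab. Comput. \textbf{17}, 111 (2008); arXiv:math/0511093.
\bibitem{janson2009} S. Janson, Electron. J. Probab. \textbf{14}, 86 (2009); arXiv:0804.1656.
\bibitem{cui2017} P.-B. Cui, F. Colaiori, and C. Castellano, \emph{Mutually cooperative epidemics on power-law networks}, arXiv:1705.02840.
\bibitem{baek2019} Y. Baek, K. Chung, M. Ha, H. Jeong, and D. Kim, \emph{Role of hubs in the synergistic spread of behavior}, arXiv:1809.11041.
\bibitem{chung2002} F. Chung and L. Lu, Ann. Comb. \textbf{6}, 125 (2002).
\bibitem{polya} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II} (Springer, Berlin, 1976), Part Five, Chapter 1.
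\bibitem{bgt} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular Variation} (Cambridge University Press, Cambridge, 1987).
\end{thebibliography}

\end{document}
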